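# On Likelihood Exponents and the Finitary Classification of Hidden Markov Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the stationary processes generated by finite Hidden Markov Models up to finitary isomorphism, assuming only that no single sequence has positive probability. For irreducible Markov chains, Keane and Smorodinsky proved that entropy and period are complete invariants. For Hidden Markov Models they are not. We show that the missing invariants are the likelihood exponents between the phases of the model, and that there are no others. In particular, finite families of Bernoulli shifts are classified by their entropies and Kullback–Leibler divergences. We also show that it is PSPACE-complete to decide whether a Hidden Markov Model is finitarily isomorphic to a Markov chain.

## 1 Introduction

A *Hidden Markov Model (HMM)* is a finite Markov chain whose transitions carry letters, and only the letters are observed. Here is one with two states:

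$$q_1\xrightarrow{\ \frac13a,\ \ \frac23b\ }q_2,\qquad\qquad q_2\xrightarrow{\ \frac23a,\ \ \frac13b\ }q_1 .$$

In its stationary regime it generates a random bi-infinite word $X$. Let $X'$ be generated by the same model, with the letters that leave $q_2$ renamed to $a',b'$. The processes $X$ and $X'$ are isomorphic, because letter frequencies reveal which positions of $X$ were emitted from $q_2$. That recoding, however, must read infinitely many letters before it writes one.

An isomorphism is *finitary* if, in both directions, each output letter is almost surely determined by finitely many input letters. Keane and Smorodinsky strengthened Ornstein's theorem [Or70] by showing that i.i.d. processes of equal entropy are finitarily isomorphic [KS79a]. They then proved that entropy and period classify irreducible finite Markov chains [KS79b]. The theory has since been extended to mixing countable chains with exponential return times [Ru82, Sp25] and to finitely dependent processes [Sm92]; see [Se06] for a survey. Rudolph asked, and Smorodinsky conjectured, that entropy classifies all finitary factors of i.i.d. processes [Ru81, Sm92]. Gabor refuted this [Ga19].

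The most basic processes beyond Markov chains are their letter-by-letter images, which are the processes generated by HMMs [BP09]. To our knowledge their finitary classification has remained open, and no list of invariants has been proposed. We solve this problem for all such processes without atoms, with no mixing or ergodicity assumption.

The new invariant comes from hypothesis testing. For two initial distributions of an HMM, let $L_n$ be the ratio of the probabilities they give to the first $n$ observed letters. Darwin and Kiefer [DK22] study $L_n$ through products of non-negative matrices. They prove that the slope $\lim_n\frac1n\ln L_n$ exists almost surely and determines the running time of the sequential probability ratio test. They call its values *likelihood exponents*.

We apply this slope to the *phases* of a process, that is, its ergodic components under a suitable power of the shift. Above, the phases correspond to being in $q_1$ or in $q_2$ at time $0$. The exponent between them is $-\frac13\ln2$ for $X$ and $-\infty$ for $X'$. We show that exponents are preserved by finitary isomorphisms, so $X$ and $X'$ are not finitarily isomorphic. Our main result is the converse: the phases, with their weights, entropies and likelihood exponents, determine the process up to finitary isomorphism.

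The difficulty is that no finite window need reveal the phase, so one code must be exactly measure-preserving in all phases at once. Codes that serve several sources are known when entropy may be lost [HHPR07]. For exact simulation of one statistical experiment by another in large samples, all Rényi divergences matter [MPST21]. Here only the slopes matter. Equal slopes make two likelihood ratios agree up to a subexponential factor, and a phase test on a few reserved letters is accurate enough to correct this factor exactly.

Section 2 fixes notation. Section 3 states the classification and proves invariance. Section 4 reduces the converse to processes that share a marker structure, and Section 5 constructs the isomorphism. Section 6 determines which HMMs are finitarily Markov, and Section 7 concludes. The longer proofs are in the appendix.

## 2 Preliminaries

Intervals are sets of consecutive integers, $x_D$ is the restriction of $x$ to $D$, and $\sigma$ is the left shift. We write $H(p)$ for Shannon entropy and $\mathrm{KL}(p\|q)$ for divergence, with natural logarithms.

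An HMM is a triple $(Q,\Sigma,\Psi)$ with $Q,\Sigma$ finite and non-negative $Q\times Q$ matrices $\Psi(a)$, $a\in\Sigma$, whose sum $T$ is stochastic. We extend $\Psi$ multiplicatively to words. A stationary distribution $\pi$ of $T$ defines a *hidden Markov process* $X=(X_t)_{t\in\mathbb Z}$. Under its law $\mu$, a word $w$ has probability $\|\pi\Psi(w)\|_1$. We delete the states with $\pi_q=0$. The process is *atomless* if $\mu$ has no atoms.

Let $d$ be a common multiple of the periods of the strongly connected components of $T$. Conditioning the state at time $0$ to lie in one cyclic class gives a law that is invariant and mixing under $\sigma^d$. The distinct laws obtained in this way are the *phases* $\mu_i$, $i\in\Theta$.

The phases are the ergodic components of $\mu$ under $\sigma^d$. Hence they are mutually singular and do not depend on the presentation. We write $\theta$ for the random phase, call $\mathbb P(\theta=i)$ the *weight* of $i$, and write $\mathbb P_i,\mathbb E_i$ for conditioning on $\theta=i$. The shift permutes the phases, and $i+t$ denotes the image of $i$ under $\sigma^t$. Its orbits correspond to the ergodic components of $\mu$ under $\sigma$, which we call simply *components*.

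Put $C=1/\min_q\pi_q$. By the Markov property, words $w_k$ placed on disjoint intervals satisfy

$$\mu_i\Big(\bigcap_k[w_k]\Big)\ \le\ \prod_k C\mu_i(w_k).\tag{1}$$

If $X$ is atomless, the largest probability of a word of length $n$ tends to $0$, and by (1) it does so exponentially fast. So every phase has positive entropy.

A function of $X$ with countably many values is *finitary* if almost every point lies in a cylinder on which the function is almost surely constant. A shift-commuting map is finitary if its coordinate at $0$ is. A *finitary isomorphism* is a measure-preserving, shift-commuting, almost everywhere invertible map that is finitary and has a finitary inverse. Such maps are closed under composition.

We use the ergodic theorem in the following form. For an integrable stationary ergodic sequence, almost surely, the sum over an interval $D\subseteq[-n,n]$ equals $|D|$ times the mean plus $o(n)$, uniformly in $D$. Likelihoods behave in the same way.

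**Lemma 1.** *For phases $i,j$ the limit $c_{ij}=\lim_L-\frac1L\mathbb E_i\ln\mu_j(X_{[0,L)})\in[0,\infty]$ exists, and the following hold.*

1. *$c_{ii}$ is the entropy $h_i$ of phase $i$, and $c_{i+1,j+1}=c_{ij}$.*
2. *$c_{ij}=\infty$ if and only if some cylinder is null for $\mu_j$ but not for $\mu_i$.*
3. *The following holds $\mu_i$-almost surely for intervals $D\subseteq[-n,n]$. If $c_{ij}<\infty$, then $\ln\mu_j(X_D)=-c_{ij}|D|+o(n)$ uniformly in $D$. If $c_{ij}=\infty$ and $\varepsilon>0$, then for large $n$ we have $\mu_j(X_D)=0$ whenever $|D|\ge\varepsilon n$.*

**Definition 2.** The *likelihood exponent* from $i$ to $j$ is $\ell_{ij}=c_{ii}-c_{ij}$.

This is the $\mu_i$-almost sure slope of $\ln L_n$ for $L_n=\mu_j(X_{[0,n)})/\mu_i(X_{[0,n)})$, as in [DK22]. For a hidden Markov process $N$ derived from $X$, we write $h_i(N)$ and $\ell_{ij}(N)$ for the same quantities, computed from the laws of $N$ under $\mathbb P_i$ and $\mathbb P_j$. Lemma 1 applies even if these two laws coincide.

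## 3 Likelihood Exponents as Invariants

The following is our main result.

**Theorem 3.** *Two atomless hidden Markov processes are finitarily isomorphic if and only if there is a bijection between their phases that commutes with the shift and preserves weights, entropies and likelihood exponents. Every such bijection is induced by a finitary isomorphism.*

With a single phase there are no exponents, and only entropy remains. The substance of the theorem lies in the case of several phases, which already occurs for irreducible periodic models.

We first prove invariance. The use of exactly determined output blocks to bound probabilities follows Gabor [Ga19, Section 2]; see also [MS94].

**Proposition 4.** *A finitary isomorphism $\varphi$ between hidden Markov processes induces a bijection of phases as in Theorem 3.*

*Proof.* Take $d$ common to both processes. Any isomorphism matches the ergodic components of $\sigma^d$ and preserves their weights, their entropies and the action of the shift. Denote matched phases by $\mu_i,\mu_i'$. By symmetry it suffices to show $c_{ij}\ge c'_{ij}$.

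Fix a multiple $L$ of $d$ and a number $R$. Call the interval $[kL,(k+1)L)$ *certain* for $x$ if the letters of $x$ within distance $R$ of it determine $\varphi(x)$ on it, $\mu$-almost surely. Since $\mu_j\ll\mu$, they also do so $\mu_j$-almost surely. Applying (1) to $\mu'_j$, with its constant $C'$, gives for $\mu_i$-almost every $x$

$$\mu_j\big(x_{[-R,\,nL+R)}\big)\ \le\prod_{\substack{0\le k<n\\ \text{certain}}}C'\mu'_j\big(\varphi(x)_{[kL,(k+1)L)}\big).$$

Take logarithms and apply Lemma 1 and the ergodic theorem for $\sigma^L$. As $R\to\infty$, almost every interval becomes certain, so

$$-c_{ij}\ \le\ \tfrac1L\ln C'+\tfrac1L\,\mathbb E_i\ln\mu'_j\big(\varphi(X)_{[0,L)}\big).$$

The right side tends to $-c'_{ij}$ as $L\to\infty$. ∎

The simplest examples are *product processes*. Given probability vectors $(p_i)_{i\in\Theta}$, draw $\theta$ and then draw $Y_t$ from $p_{\theta+t}$, independently for all $t$. Entropies and exponents are then the averages of $H(p_{i+t})$ and $-\mathrm{KL}(p_{i+t}\|p_{j+t})$ over $t$. These examples realise all admissible values.

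**Lemma 5.** *Let $H_i>0$ for $i\in\Theta$. Let $k_{ii}=0$ and $k_{ij}\in(0,\infty]$ for $i\neq j$, and suppose that the relation $k_{ij}<\infty$ is transitive. Then there are probability vectors $p_i$ on a finite alphabet with $H(p_i)=H_i$ and $\mathrm{KL}(p_i\|p_j)=k_{ij}$.*

Thus ergodic HMMs with two phases and a fixed positive entropy fall into continuum many finitary classes. At the other extreme, letting the shift fix every phase gives the following.

**Corollary 6.** *Let $p_1,\dots,p_m$ be distinct probability vectors of positive entropy on a finite alphabet, and likewise $q_1,\dots,q_m$. A finitary isomorphism from $\frac1m\sum_ip_i^{\mathbb Z}$ to $\frac1m\sum_iq_i^{\mathbb Z}$ that carries each $p_i^{\mathbb Z}$ to $q_i^{\mathbb Z}$ exists if and only if*

$$H(p_i)=H(q_i)\quad\text{and}\quad \mathrm{KL}(p_i\|p_j)=\mathrm{KL}(q_i\|q_j)\qquad\text{for all }i,j.$$

## 4 Markings

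We need places at which the process forgets its past. Nummelin splitting [Nu78] creates such places by tossing a coin that looks at the hidden state. Our coin may look only at letters, and it must work in every phase.

**Lemma 7.** *For every large multiple $g$ of $d$ there is $t:\Sigma^g\to[0,1]$ such that*

$$\sum_{y\in\Sigma^g}t(y)\,\mu_i(uyv)=\tfrac12\,\mu_i(u)\,\mu_i(v)$$

*for all phases $i$, all words $u$ ending at position $-1$, and all words $v$ starting at position $g$.*

We toss these coins at places determined by the observed word.

**Definition 8.** A *marking* of $X$ has three parts.

- A sliding block code $M$ of $X$ specifies disjoint, non-adjacent intervals of a fixed length $G$, called *holes*. Each hole has a *type* from a finite set. In every phase, $M$ is atomless.
- Each hole has a *coin*. Given $X$, the coins are independent, and the success probability is a fixed function of the letters in the hole.
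- Each hole has a *sample*, which is a fixed function of its letters.

We write $N$ for $M$ together with the coin outcomes, recorded at the first site of each hole. We require three properties.

- **(M1)** Let $I$ be the interval strictly between two holes. Given $M$, the hidden states $q,q'$ at the ends of $I$, and the run outside $I$, the law of $X_I$ is proportional to $\Psi(x)_{q,q'}$ on a set of words $\mathcal W_I$. This set depends only on these two holes and the holes between them.
- **(M2)** Condition on $\theta$ and on a successful hole of a given type at a given position. Then the letters to its left, its sample, and the letters to its right are independent. The holes on each side are determined by the letters on that side. The law of the sample depends only on the phase at the start of the hole, and different phases give different laws.
- **(M3)** Given $\theta$ and any finite window of $M$, each hole in the window succeeds with positive probability.

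**Lemma 9.** *Let $X$ be atomless. For all sufficiently large multiples $r$ and then $g$ of $d$, and then all large $n$, there is a marking with $G=2g+r$, at most $|\Theta|$ types, and holes at least $n$ apart.*

*Suppose $X$ is the product of a hidden Markov process and an independent non-constant i.i.d. process $U$. Then the marking can be chosen so that $N$ is independent of $\theta$ and its law depends only on $U$, $G$ and $n$.*

The process $N$ is hidden Markov, since its hidden state can store a window of the run of $X$. It carries strictly less evidence about the phase than $X$ does.

**Lemma 10.** *For any marking and $i\ne j$, either $\ell_{ij}=-\infty$ or $\ell_{ij}<\ell_{ij}(N)\le0$.*

The next proposition is proved in Section 5. Put $\bar h_i=h_i-h_i(M)$.

**Proposition 11.** *Let $X^A,X^B$ be marked atomless hidden Markov processes with the same phase set, shift action, entropies and likelihood exponents. Suppose that $(\theta,N)$ has the same law for both. Suppose also that, for every $i$, the number of holes per site is less than $\bar h_i/\ln2$. Then there is a finitary isomorphism from $X^A$ to $X^B$ that preserves $\theta$.*

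*Proof of Theorem 3.* Necessity is Proposition 4. For sufficiency, mark $X$ by Lemma 9. For large $n$, the density of holes and the entropies of $M$ and $N$ are as small as we wish.

By Lemma 1.2, the relation $\ell_{ij}>-\infty$ is transitive. So Lemmas 5 and 10 give a product process $Y$ with entropies $h_i-h_i(N)$ and exponents $\ell_{ij}-\ell_{ij}(N)$. Here the difference is read as $-\infty$ whenever $\ell_{ij}=-\infty$.

Let $N\otimes Y$ be the process in which $N$ and $Y$ are independent given $\theta$. It is hidden Markov, and it has the same invariants as $X$, because these add. Mark it by reading holes and coins from $N$ and taking the first $Y$-letter of a hole as its sample. Property (M1) holds because the holes are now a letter-by-letter function of the process. Properties (M2) and (M3) are inherited from $X$ and the product structure of $Y$. Proposition 11 shows that $X$ is finitarily isomorphic to $N\otimes Y$.

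Now let $X'$ have the same invariants as $X$. In the same way it is finitarily isomorphic to some $N'\otimes Y'$. We may choose $Y$ and $Y'$ to contain the same i.i.d. process $U$ of small entropy as an independent factor.

Apply the construction once more, to $N\otimes Y$ and to $N'\otimes Y'$, using the second part of Lemma 9 with common $G$ and $n$. The two new marker processes have the same law $N_2$. We can therefore choose the same product process $Y_2$ for both. Hence $X$ and $X'$ are both finitarily isomorphic to $N_2\otimes Y_2$, and all maps preserve $\theta$. ∎

## 5 Building the Isomorphism

We prove Proposition 11. The plan is to build one process $F$ that can be generated from either *side* $S\in\{A,B\}$ by a randomised rule that does not know the phase. We alternately remove randomness from these rules and add information to $F$. In the limit, $F$ is a finitary recoding of both sides.

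A *stage* consists of the following data, all finitary and translation-equivariant functions of $M$.

1. An almost surely non-empty set of holes, called *cuts*. The intervals between consecutive cuts are *blocks*.
2. For each block $I$, a finite set of *descriptions*, and for each side a stochastic kernel $\kappa_I^S(f\mid x)$ from $\mathcal W_I^S$ to descriptions.
3. For each block and side, a *code*. This is a sub-probability vector $\rho_I^S$ on descriptions with entries at least $e^{-K|I|}$, where $K\ge\ln2$ is a constant of the stage.

Given $X^S$, draw the descriptions of all blocks independently and toss the coins of the cuts. Call the result $F$.

A word $x$ is *split* if $\kappa_I^S(\cdot\mid x)$ is not a point mass. Its *cost* is

$$\max\{-\ln\rho^S_I(f):\kappa^S_I(f\mid x)>0\},$$

and each cut costs $\ln2$. The *width* $W_i^S$ is the mean cost per site in the component of phase $i$. A stage is *valid* if

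- **(V1)** $(\theta,M,F)$ has the same law on both sides, and
- **(V2)** $W_i^S<\bar h_i$ for all $i$ and $S$.

Initially all holes are cuts, and each block has a single description, of code value $1$. This stage is valid by the hypotheses of Proposition 11.

We can *merge* blocks by keeping only some of the cuts. The description of a new block lists the old descriptions and coins inside it. Kernels multiply, and codes multiply with a factor $\frac12$ per coin. This changes neither validity, nor widths, nor $K$.

For every $n$ we can merge so that all blocks have length at least $n$. Indeed, choose independently for each component a typical point of $M$ with a cut at $0$. As $M$ is atomless, these points are aperiodic and lie on different orbits. Keep the cuts at which a sufficiently long central word of one of them occurs. Below, $J$ denotes the new block containing $0$, and limits refer to $n\to\infty$.

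### 5.1 Removing Randomness

The next lemma is a matrix version of the marriage lemma of [KS79a], in the spirit of the elimination of randomisation in [DWW51].

**Lemma 12.** *Given a valid stage and $\delta>0$, one can merge blocks and then replace the kernels by kernels with smaller or equal supports, so that the following hold.*

1. *The law of $(\theta,M,F)$ is unchanged, and widths do not increase.*
2. *On each side and in each component, the probability that $0$ lies in a cut or in a block with a split word is less than $\delta$.*

*Proof.* Merge to length at least $n$ and fix a side. For a block $J$ with kernel $\kappa$, consider the stochastic kernels $\kappa'$ with support contained in that of $\kappa$ and with

$$\sum_{x\in\mathcal W_J}\kappa'(f\mid x)\Psi(x)=\sum_{x\in\mathcal W_J}\kappa(f\mid x)\Psi(x)\qquad\text{for all }f.\tag{2}$$

They form a non-empty polytope. Replace $\kappa$ by a vertex, chosen by a fixed rule. Costs do not increase.

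By (M1) and (2), the replacement preserves the law of the description of $J$ given $M$ and the run outside $J$. Doing this for finitely many blocks, one at a time, shows that all finite-dimensional laws of $F$ given $(\theta,M)$ are preserved. This proves part 1.

Let $\mathcal F$ be any set of descriptions, and suppose that $s$ split words have their $\kappa'$-supports inside $\mathcal F$. Their rows contain at least $2s$ positive entries. A perturbation of these entries is subject to $s+|Q|^2|\mathcal F|$ linear equations. A vertex admits no non-zero perturbation, so

$$s\le|Q|^2|\mathcal F|.\tag{3}$$

Fix a component, and choose $W_i^S<\alpha<\alpha'<\bar h_i$. With probability tending to $1$, the word $X_J$ costs at most $\alpha|J|$. At most $e^{\alpha|J|}$ descriptions have code value at least $e^{-\alpha|J|}$. By (3), the split words of cost at most $\alpha|J|$ form an $M$-determined set of size at most $|Q|^2e^{\alpha|J|}$.

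Within the component, the stationary sequence $-\ln\mathbb P(X_t\mid X_{<t},M)$ has mean $\bar h_i$. So, with probability tending to $1$, the conditional probability of $X_J$ given $M$ and the letters left of $J$ is at most $e^{-\alpha'|J|}$. The words in the above set that satisfy this bound have total conditional probability at most $|Q|^2e^{(\alpha-\alpha')|J|}$, which tends to $0$. The density of cuts also tends to $0$. ∎

### 5.2 Adding Information

Here the likelihood exponents enter.

**Lemma 13.** *Take a valid stage and $0<\varepsilon\le\frac14$, and apply Lemma 12 with any sufficiently small $\delta$. One can then merge blocks and append to each description a randomised* label *so that the following hold.*

1. *The resulting stage is valid, with suitable new codes.*
2. *A label is either blank or names a word $x$ on a subinterval $D$ of its block. On side $A$ it names $x$ only if $X^A_D=x$.*
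3. *Site $0$ lies in a named interval with probability at least $1-6\varepsilon$.*

*The same holds with the sides exchanged.*

*Proof sketch (full proof in Appendix D).* Let $D$ cover most of a long block and end at successful cuts. Side $A$ proposes its own word on $D$, provided that the word is typical for some phase $i$. Side $B$, if its word is typical for $i$, proposes a random word of side $A$. The two proposals have nearly the same law in phase $i$. In any other phase their probabilities agree up to a factor $e^{o(|J|)}$, because the exponents agree.

The samples in the first $\varepsilon|J|$ sites identify the phase with exponentially small error. Each side accepts its proposal with a probability that depends on this test. These probabilities can be chosen to make the two laws exactly equal in every phase. Leaving the first $\varepsilon|J|$ sites unnamed keeps the width below $\bar h_i$. ∎

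### 5.3 The Limit

*Proof of Proposition 11.* Starting from the initial stage, apply Lemma 13 repeatedly, alternating the sides, with $\varepsilon\to0$ and $\delta\to0$.

Let $F^\infty$ consist of $M$, all coins and all labels, each recorded at the first site of its hole or block. No later step changes the law of entries already introduced. So $(\theta,F^\infty)$ has a well-defined law, which is the same for both sides.

Fix a side $S$. An unsplit word determines all entries inside its block. Since supports only shrink, it determines the same values at all later stages. By Lemma 12, each entry is eventually determined in this way, almost surely. This defines a shift-commuting map $\varphi^S$, each entry of which is a finitary function of $X^S$.

On any fixed finite set of entries, the process $F$ of the $m$-th stage agrees with $\varphi^S(X^S)$ with probability tending to $1$ as $m\to\infty$. Hence $(\theta,\varphi^S(X^S))$ has the law of $(\theta,F^\infty)$.

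By Lemma 13, almost surely some label for side $S$ names a letter at $0$. Let $\psi^S(F^\infty)_0$ be the letter named by the first such label. It is determined by finitely many entries. At every later stage that label is correct, and passing to the limit gives $\psi^S(\varphi^S(X^S))=X^S$ almost surely. Since $F^\infty$ has the law of $\varphi^S(X^S)$, we also have $\varphi^S\circ\psi^S=\mathrm{id}$ almost surely.

Thus $\psi^B\circ\varphi^A$ is a finitary isomorphism that preserves $\theta$, with finitary inverse $\psi^A\circ\varphi^B$. ∎

## 6 Finitarily Markov Processes

Darwin and Kiefer relate the exponent $-\infty$ to the *mortality problem*: given 0–1 matrices $\Phi(a)$, $a\in\Sigma$, is some product of them zero? This problem is PSPACE-complete [KRS09]. Their reduction combines with Theorem 3 as follows.

**Theorem 14.** *An atomless hidden Markov process is finitarily isomorphic to a stationary finite Markov chain if and only if $\ell_{ij}=-\infty$ for all $i\ne j$. For rational input, deciding this is PSPACE-complete.*

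*Proof.* Distinct phases of a Markov chain use disjoint sets of letters at time $0$, so their exponents are $-\infty$. Necessity follows by Proposition 4. Conversely, take vectors $p_i$ with disjoint supports and entropies $h_i$. Their product process is a Markov chain, and Theorem 3 applies.

The cyclic classes can be grouped into phases by the polynomial-time equivalence test for HMMs [Tz92]. By Lemma 1.2, the condition $\ell_{ij}=-\infty$ is a non-inclusion of two NFA languages, which is decidable in PSPACE.

For hardness, take a mortality instance with $|\Sigma|\ge2$. Add two fresh letters whose matrices are all ones, and normalise the rows. This gives an atomless process $\mu_1$ with one phase. Let $\mu_2$ be uniform i.i.d. on $\Sigma$, and consider $\frac12(\mu_1+\mu_2)$. The fresh letters give $\ell_{12}=-\infty$. Moreover, $\ell_{21}=-\infty$ exactly when some word over $\Sigma$ is impossible for $\mu_1$, that is, when the instance is mortal. ∎

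## 7 Conclusions

Likelihood exponents were introduced to measure how fast hypotheses about an HMM can be told apart. We have shown that they are also exactly what finitary isomorphism preserves beyond the classical invariants. Two limitations remain. We excluded periodic orbits of positive probability, for which Proposition 4 still holds but our markers do not exist. Also, the construction gives no bound on the length of the coding windows.

## References

- [BP09] M. Boyle, K. Petersen. Hidden Markov processes in the context of symbolic dynamics. arXiv:0907.1858.
- [DK22] O. Darwin, S. Kiefer. On the sequential probability ratio test in hidden Markov models. arXiv:2207.14088.
- [DWW51] A. Dvoretzky, A. Wald, J. Wolfowitz. Elimination of randomization in certain statistical decision procedures and zero-sum two-person games. *Ann. Math. Statist.* 22, 1951.
- [Ga19] U. Gabor. On the failure of Ornstein theory in the finitary category. arXiv:1909.11453.
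- [HHPR07] N. Harvey, A. Holroyd, Y. Peres, D. Romik. Universal finitary codes with exponential tails. *Proc. London Math. Soc.* 94, 2007.
- [KRS09] J.-Y. Kao, N. Rampersad, J. Shallit. On NFAs where all states are final, initial, or both. *Theoret. Comput. Sci.* 410, 2009.
- [KS79a] M. Keane, M. Smorodinsky. Bernoulli schemes of the same entropy are finitarily isomorphic. *Ann. of Math.* 109, 1979.
- [KS79b] M. Keane, M. Smorodinsky. Finitary isomorphisms of irreducible Markov shifts. *Israel J. Math.* 34, 1979.
- [MS94] K. Marton, P. Shields. The positive-divergence and blowing-up properties. *Israel J. Math.* 86, 1994.
- [MPST21] X. Mu, L. Pomatto, P. Strack, O. Tamuz. From Blackwell dominance in large samples to Rényi divergences and back again. *Econometrica* 89, 2021.
- [Nu78] E. Nummelin. A splitting technique for Harris recurrent Markov chains. *Z. Wahrsch. Verw. Gebiete* 43, 1978.
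- [Or70] D. Ornstein. Bernoulli shifts with the same entropy are isomorphic. *Adv. Math.* 4, 1970.
- [Ru81] D. Rudolph. A characterization of those processes finitarily isomorphic to a Bernoulli shift. In *Ergodic Theory and Dynamical Systems I*, 1981.
- [Ru82] D. Rudolph. A mixing Markov chain with exponentially decaying return times is finitarily Bernoulli. *Ergodic Theory Dynam. Systems* 2, 1982.
- [Se06] J. Serafin. Finitary codes, a short survey. arXiv:math/0608252.
- [Sm92] M. Smorodinsky. Finitary isomorphism of m-dependent processes. In *Symbolic Dynamics and its Applications*, Contemp. Math. 135, 1992.
- [Sp25] Y. Spinka. A new proof of finitary isomorphism for Markov chains. arXiv:2506.04069.
- [Tz92] W.-G. Tzeng. A polynomial-time algorithm for the equivalence of probabilistic automata. *SIAM J. Comput.* 21, 1992.

## A Proofs from Section 2

### Proof of Lemma 1

By (1), the sequence $\ln(C\mu_j(X_{[0,nd)}))$ is subadditive under $\sigma^d$, which is ergodic for $\mu_i$. By Kingman's theorem, $-\frac1n\ln\mu_j(X_{[0,n)})$ converges almost surely and in expectation to a constant $c_{ij}$. Lengths that are not multiples of $d$ are handled by monotonicity. For $i=j$ this constant is the entropy.

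Suppose a cylinder is null for $\mu_j$ but not for $\mu_i$. Its translates by multiples of $d$ occur with positive frequency. This gives $c_{ij}=\infty$ and the second case of part 3. Otherwise $\mu_j(X_{[0,n)})\ge p^{n+1}$ almost surely, where $p$ is the least positive entry of $\pi$ and $\Psi$. Then $c_{ij}<\infty$.

In the finite case, fix $\delta>0$. For large $b$, the set

$$E=\{x:\ |\ln\mu_j(x_{[0,m)})+c_{ij}m|\le\delta m+b\ \text{ for all }m\}$$

has positive $\mu_i$-measure. Almost surely, for large $n$, every interval of length $\delta n$ in $[-2n,2n]$ contains a multiple $a$ of $d$ with $\sigma^aX\in E$.

Move the left end of $D$ by at most $\delta n$ to such a point, once to the left and once to the right. If $D$ is too short for the second move, use the upper bound $1$. Monotonicity of cylinder probabilities gives part 3 with error $O(\delta n)$, and $\delta$ was arbitrary. Part 3 implies $c_{i+1,j+1}=c_{ij}$. ∎

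## B Proofs from Section 3

### Proof of Lemma 5

Take a small $\eta>0$ and positive parameters $z_a$ and $y_{ai}$, the latter for $a\ne i$ with $k_{ai}<\infty$. Put $y_{aa}=0$.

Under $p_i$, draw $a\in\Theta$ with probability $\eta e^{-y_{ai}/\eta}$ if $k_{ai}<\infty$, and with probability $0$ otherwise. The remaining mass goes to a blank letter. If $a$ is drawn, append an independent symbol from a finite distribution of entropy $z_a/\eta$ that does not depend on $i$.

If $k_{ij}=\infty$, the outcome $a=i$ shows that $\mathrm{KL}(p_i\|p_j)=\infty$. If $k_{ij}<\infty$, transitivity gives $p_i\ll p_j$, and

$$\mathrm{KL}(p_i\|p_j)=y_{ij}+\sum_{a\neq i,\ k_{ai}<\infty}e^{-y_{ai}/\eta}(y_{aj}-y_{ai})+O(\eta).$$

Similarly, $H(p_i)=z_i+o(1)$. So the continuous map from $(y,z)$ to the finite divergences and the entropies tends to the identity as $\eta\to0$. The convergence is uniform on a small cube around the target $(k,H)$. By Brouwer's theorem, the target is attained for small $\eta$. ∎

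## C Proofs from Section 4

### Proof of Lemma 7

Let $u$ range over words ending at $-1$ and $v$ over words starting at $0$. Let $V_i^+$ be the span of the functions $v\mapsto\mu_i(uv)$, and $V_i^-$ the span of the functions $u\mapsto\mu_i(uv)$. Both spaces are finite-dimensional.

The elements of $V_i^+$ are signed measures that are absolutely continuous with respect to the one-sided marginal of $\mu_i$. These marginals are mutually singular, so the sum of the $V_i^+$ is direct. For every large $r$, restriction to words of length $r$ is injective on this sum. The same holds for the $V_i^-$.

We claim that the vectors $(u\mapsto\mu_i(ua))_i$, for $a\in\Sigma^r$, span $\bigoplus_iV_i^-$. A linear functional on this space is given by finitely many coefficients $b_{i,u}$. If it annihilates these vectors, then $\sum_{i,u}b_{i,u}\mu_i(ua)=0$ for all $a\in\Sigma^r$. By injectivity, $\sum_ub_{i,u}\mu_i(uv)=0$ for all $i$ and $v$, so the functional is zero. The symmetric claim holds for the $V_i^+$.

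For a multiple $g\ge2r$ of $d$, define a linear map $\Phi_g:\mathbb R^{\Sigma^r\times\Sigma^r}\to\bigoplus_iV_i^-\otimes V_i^+$ by

$$\Phi_g(s)_i(u,v)=\sum_{a,b\in\Sigma^r}\ \sum_{y\in\Sigma^{g-2r}}s(a,b)\,\mu_i(u\,a\,y\,b\,v).$$

By mixing, $\Phi_g$ converges to the map given by $\sum_{a,b}s(a,b)\mu_i(ua)\mu_i(bv)$. That map is onto, by the two claims. Hence, for large $g$, the maps $\Phi_g$ have uniformly bounded right inverses.

Also $\Phi_g(1)\to\Pi$, where $\Pi_i(u,v)=\mu_i(u)\mu_i(v)$. So for large $g$ there is $s$ with $|s|\le\frac12$ and $\Phi_g(s)=\frac12(\Pi-\Phi_g(1))$. Put $t(ayb)=\frac12+s(a,b)$. ∎

### Proof of Lemma 9

Choose $r$ so large that the phases have distinct laws on $\Sigma^r$, and choose $g$ by Lemma 7. Write the content of a hole as $y_1y_2y_3$, with lengths $g,r,g$. The sample is $y_2$, and the coin succeeds with probability $t(y_1)t(y_3)$. Applying Lemma 7 twice, for a hole at $[0,G)$,

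$$\sum_{y_1,y_3}t(y_1)t(y_3)\,\mu_i(uy_1y_2y_3v)=\tfrac14\,\mu_i(u)\mu_i(y_2)\mu_i(v).\tag{4}$$

For each component, draw independently a word on $[-n,n+G)$ from one of its phases, and replace the letters on $[0,G)$ by wildcards. We claim that, with probability tending to $1$, no sequence contains two distinct occurrences of these patterns at distance less than $n+G$.

Two such occurrences would share an interval of at least $(n-G)/3$ positions that are wildcards in neither. On this interval the letters of one pattern would be determined by another pattern, or by earlier letters of the same pattern. By (1) and the exponential decay of word probabilities, this has exponentially small probability. There are $O(n)$ cases, which proves the claim.

Fix such patterns. The holes are the wildcard intervals of their occurrences, and the type says which pattern occurs. No occurrence meets the hole of another. So every other occurrence lies entirely on one side of a given hole, which gives (M1) and the statement about holes in (M2).

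The presence of a hole of a given type is the intersection of an event on the left and an event on the right. Therefore (4) gives the rest of (M2), and also (M3).

In every phase, holes occur with positive frequency. For large $n$, no position is the start of a hole with probability $1$. So $M$ is a non-deterministic process that is mixing under $\sigma^d$, and hence it is atomless.

For the second part, use one pattern chosen for $U$ alone, and ignore the other coordinates when locating holes. Then $M$ is independent of $\theta$. By (4) and the independence of the letters of $U$, any $k$ given holes all succeed with conditional probability $4^{-k}$ given $(\theta,M)$. This determines the law of $N$. ∎

### Proof of Lemma 10

Let $O_n$ consist of $N_{[0,n)}$ and the samples of the successful holes inside $[0,n)$. It is generated from a window $X_{[-b,n+b)}$, with $b$ constant, by a rule that does not depend on the phase.

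Write $L$ for the likelihood ratio of $j$ against $i$. Then $\mathbb E_i[L(X_{[-b,n+b)})\mid O_n]\le L(O_n)$. By Markov's inequality and Borel–Cantelli, almost surely

$$L(X_{[-b,n+b)})\le n^2L(O_n)\quad\text{for large }n.$$

By (M2), $L(O_n)$ is $L(N_{[0,n)})$ times the likelihood ratios of conditionally independent samples. The samples have positive density by (M3), and their laws differ under $i$ and $j$. So their product decays exponentially, which gives the strict inequality when $\ell_{ij}$ is finite. Finally, $\mathbb E_iL(N_{[0,n)})\le1$ gives $\ell_{ij}(N)\le0$ in the same way. ∎

## D Proofs from Section 5

### Proof of Lemma 13

Take $\delta$ so small that $2K\delta<\frac\varepsilon2(\bar h_i-W_i^S)$ for all $i$ and $S$. This remains true after Lemma 12 is applied, since $K$ is unchanged and widths do not increase. From now on, "cuts" and $F$ refer to the stage produced by Lemma 12.

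Merge to blocks of length at least $n$. We define the rule for a merged block $J$ in coordinates in which it starts at $0$, and name phases accordingly. Let $f$ be its merged description.

**Step 1: the interval and the test.** Let $D=D(f)$ be the interval between the first successful cut after the initial $\varepsilon|J|$ sites and the last successful cut inside $J$. Call $f$ *usable* if $|D|\ge(1-2\varepsilon)|J|$ and the initial $\varepsilon|J|$ sites contain at least $\gamma|J|$ successful cuts. Successful cuts have positive density by (M3). So, for a small constant $\gamma>0$, the description is usable with probability tending to $1$.

No kernel so far has read the letters in a cut. Hence (M2) remains valid after conditioning on $M$ and $F$. Given $(\theta,M,F)$, the words $X_D$ of the different merged blocks and the samples of the successful cuts are all independent. The samples have their original laws.

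Estimate the phase by maximum likelihood from the samples in the initial $\varepsilon|J|$ sites. Let $\beta\in(0,1)$ bound the Bhattacharyya coefficients between distinct sample laws, on both sides. For usable $f$, the test errs in each phase with probability at most

$$\xi=|\Theta|\,\beta^{\gamma|J|}.$$

We use the following fact.

> **(∗)** For every $r\in[\xi,1-\xi]^\Theta$ there is $y\in[0,1]^\Theta$ such that accepting with probability $y_k$ on test outcome $k$ gives overall acceptance probability exactly $r_j$ in each phase $j$.

Indeed, let $\tau_{kj}$ be the probability of outcome $k$ in phase $j$. For $y\in[0,1]^\Theta$ we have $|(y\tau)_j-y_j|\le\xi$. So $y\mapsto r+y-y\tau$ maps the cube to itself and has a fixed point.

**Step 2: conditional laws.** Let $\mathcal C$ be the shortest central cylinder of $M$ that covers $J$ and determines $J$ and all the data inside it. Call $j$ *live* if $\mathcal C$ and $f$ jointly have positive probability in phase $j$. By (V1), this does not depend on the side.

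For $x\in\mathcal W_D^S$, let $\Gamma_j^S(x)$ be the probability in phase $j$ that $X^S_D=x$ and that the two holes bounding $D$ are present, with their types, and successful. Let $\kappa_D^S$ be the merged kernel on $D$. By (M2), for live $j$ the conditional law of $X^S_D$ given $\theta=j$, $M$ and $F$ is

$$p_j^S(x)=\Gamma_j^S(x)\,\kappa_D^S(f_D\mid x)\,/\,Z_j.\tag{5}$$

The normaliser $Z_j$ is the same on both sides. It is the product of $\sum_x\Gamma^S_j(x)$ and the conditional probability of $f_D$ given $\theta=j$, $\mathcal C$ and the two successes. The first factor is determined by the law of $(\theta,N)$, and the second by the law of $(\theta,M,F)$.

**Step 3: typical words.** By Lemma 10, $c_{ij}>c_{ii}$ for $i\ne j$. Choose $\eta>0$ such that, for all $i\neq j$ and both sides,

$$10\eta<\gamma\ln(1/\beta),\qquad 4\eta<c_{ij}-c_{ii},$$

and such that $2\eta<\frac\varepsilon2(\bar h_i-W^S_i)$ for all $i$ and $S$.

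Let $T_i^S$ consist of the $x\in\mathcal W_D^S$ such that, for every $j$,

$$\big|\ln\Gamma_j^S(x)+c_{ij}|D|\big|\le\eta|J|\ \text{ if }c_{ij}<\infty,\qquad\Gamma^S_j(x)=0\ \text{ if }c_{ij}=\infty.\tag{6}$$

On side $A$ we impose two further conditions:

- $\kappa^A_D(\cdot\mid x)$ has at most $e^{2K\delta|J|}$ descriptions in its support;
- $\sum_{x'\in\mathcal W^A_D}\Gamma_i^A(x')\le e^{-h_i(M)|D|+\eta|J|}$.

Since $|D|\ge|J|/2$, a word in $T_i^S$ has $\Gamma^S_i>\Gamma^S_j$ for all $j\ne i$. So these sets are disjoint for different $i$. Moreover,

$$|T_i^A|\le e^{\bar h_i|D|+2\eta|J|}.\tag{7}$$

We claim that, with probability tending to $1$,

$$X^S_{D(f)}\in T^S_\theta\quad\text{for every usable $f$ that has positive probability given }X^S_J.\tag{8}$$

First, $\Gamma_j^S(X^S_D)\le\mu_j^S(X^S_D)$. Second, let $D^+$ be $D$ enlarged by a constant number of sites, enough to determine the two bounding holes. Their actual contents give positive success probabilities, because $f$ is possible. So $\Gamma^S_j(X^S_D)$ is at least a fixed positive constant times $\mu_j^S(X^S_{D^+})$. Lemma 1.3 now gives (6), uniformly in $D$.

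The first further condition holds because cuts and blocks with split words cover at most $2\delta|J|$ sites, by Lemma 12 and the ergodic theorem. The second follows from Lemma 1.3 applied to $M$. This proves (8).

Call $i$ *active* if $f$ is usable, $i$ is live, and $p_i^S(T_i^S)\ge1-\varepsilon$ on both sides. By (8), (V1) and Markov's inequality, the true phase is active with probability tending to $1$.

**Step 4: the labels.** For active $i$, put $\lambda_i=1-2\varepsilon$ and $\lambda_j=e^{-5\eta|J|}$ for $j\ne i$. We arrange that, on both sides and in every live phase $j$, the label $(i,x)$ with $x\in T_i^A$ has conditional probability

$$\lambda_j\,p_j^A(x).\tag{9}$$

All remaining mass goes to the blank label.

*Side $A$.* If $X^A_D=x\in T_i^A$ with $i$ active, propose $(i,x)$ and accept using (∗) with $r=\lambda$. This is allowed for large $n$, and it gives (9).

*Side $B$.* If $X_D^B\in T_i^B$ with $i$ active, draw $x\in T_i^A$ with probability $p_i^A(x)/p_i^A(T_i^A)$ and propose $(i,x)$. Accept using (∗) with

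$$r_j=\lambda_j\cdot\frac{p_j^A(x)}{p_i^A(x)}\cdot\frac{p_i^A(T_i^A)}{p_j^B(T_i^B)}$$

for live $j$ with $c_{ij}<\infty$, and with $r_j=\frac12$ for all other $j$. For live $j$ with $c_{ij}=\infty$, the label has probability zero on both sides by (6). For the other live phases, this choice gives (9).

It remains to check that $r\in[\xi,1-\xi]^\Theta$. We have $\frac38\le r_i\le1-\varepsilon$. For live $j\ne i$ with $c_{ij}<\infty$, equations (5) and (6) show that both

$$\frac{p_j^A(x)}{p_i^A(x)}\qquad\text{and}\qquad\frac{p_j^B(T_i^B)}{p_i^B(T_i^B)}$$

lie within a factor $e^{2\eta|J|}$ of the same number $(Z_i/Z_j)\,e^{\ell_{ij}|D|}$. This is where equality of the likelihood exponents is used. Hence

$$\tfrac12e^{-9\eta|J|}\le r_j\le2e^{-\eta|J|},$$

which suffices for large $n$ by the choice of $\eta$.

Each label uses only $M$, the letters and description of its own block, and independent randomness. So the labels define new kernels. By Step 1 they are independent across blocks given $(\theta,M,F)$, with the laws (9) on both sides. This proves (V1) and part 2.

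When the true phase is active, the label is non-blank with conditional probability at least $(1-2\varepsilon)(1-\varepsilon)$. In that case $D$ covers a fraction at least $1-2\varepsilon$ of $J$. This proves part 3 for large $n$.

**Step 5: the new codes.** On side $S$, take the average of the following three sub-probability vectors on labelled descriptions.

1. The merged code, placed on descriptions with a blank label.
2. On each possible description $f$ with label $(i,x)$, the value
$$\frac{\rho^S(f\text{ outside }D)}{|J|^2\,|\Theta|\,|T_i^A|\,e^{2K\delta|J|}}.$$
Here the numerator is the product of the code values of the old blocks and cuts outside $D$.
3. The uniform distribution on all labelled descriptions.

The second vector has total mass at most $1$. There are at most $|J|^2$ choices of $D$. On either side, the label $(i,x)$ occurs only if $\kappa_D^A(f_D\mid x)>0$, which leaves at most $e^{2K\delta|J|}$ choices of $f_D$ for each $x$.

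The third vector bounds every cost by $K'|J|$, where $K'$ does not depend on $n$.

Fix a component with phase $i$. By (8) and disjointness, with probability tending to $1$ the only non-blank labels possible for $X_J^S$ carry the true phase. We apply (7) and the ergodic theorem for the old costs. A blank label then costs at most $(W_i^S+o(1))|J|$. Any other label costs at most

$$W_i^S(|J|-|D|)+\bar h_i|D|+(2\eta+2K\delta+o(1))|J|.$$

Since $|D|\le(1-\varepsilon)|J|$ and $W^S_i<\bar h_i$, the new width is at most

$$\bar h_i-\varepsilon(\bar h_i-W_i^S)+2\eta+2K\delta+o(1).$$

By the choices of $\delta$ and $\eta$, this is less than $\bar h_i$ for large $n$. This proves (V2) and completes the proof. ∎
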